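\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}{\operatorname{Pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Similaritons for higher order dispersion]
{The nonlinear Schr\"odinger equation with gain and higher order dispersion:
convergence to the similariton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Cauchy problem for the nonlinear Schr\"odinger equation with gain
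\[
\ii u_t=H(-\ii\partial_x)u+|u|^2u+\tfrac{\ii g}{2}u,\qquad g>0,
\]
on the line, where $H$ is a real polynomial of even degree $m\ge4$ with positive
leading coefficient. We prove that for all nonzero data in $H^{m/2}$ with a finite
moment of order $m/(m-1)$, the intensity, the chirp and the spectrum of the solution
converge, after rescaling and at an explicit rate, to those of a self-similar pulse.
This pulse depends on the data only through their $L^2$ norm, and it does not depend on
the lower order terms of $H$. For $m=4$ it is the triangle-like similariton that was
found formally and numerically by Runge et al.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear waves that gain energy as they propagate often approach a self-similar shape
which retains almost nothing of the initial state. The best known example in optics is
the amplification of a pulse in a fiber with normal dispersion. It is described by the
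nonlinear Schr\"odinger (NLS) equation with gain
\begin{equation}\label{NLS2}
\ii u_t=-\tfrac12u_{xx}+|u|^2u+\tfrac{\ii g}{2}u,
\end{equation}
where $t$ is the distance along the fiber, $x$ is the retarded time, and $|u|^2$ is the
intensity. Fermann, Kruglov, Thomsen, Dudley and Harvey \cite{F00} found an asymptotic
solution of \eqref{NLS2} with a parabolic intensity and a linear chirp, now called the
\emph{similariton}. Simulations and experiments show that very different input pulses
approach it \cite{K02}; see \cite{D07} for a review and \cite{PIC26} for a recent
experiment.

During the last decade it has become possible to build waveguides and lasers in which
the dominant dispersion has order four \cite{BR16} or a higher even order \cite{R21}.
The amplifier equation for positive quartic dispersion,
\begin{equation}\label{NLS4}
\ii u_t=\tfrac14u_{xxxx}+|u|^2u+\tfrac{\ii g}{2}u,
\end{equation}
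was considered by Runge, Alexander, Newton, Alavandi, Hudson, Blanco-Redondo and
de~Sterke \cite{R20}. A self-similarity analysis led them to a new asymptotic pulse, with
a triangle-like $|x|^{4/3}$ intensity profile and an $x^{1/3}$ chirp, and they observed
this pulse in numerical simulations. Their analysis is formal. To our knowledge, it has
not been proved that this pulse attracts general inputs, nor that any solution of
\eqref{NLS4} converges to it.

Among rigorous results, the closest in spirit is that of Carles and Gallagher
\cite{CG18}. They proved that the rescaled intensity of solutions of the defocusing
logarithmic NLS equation converges weakly to a universal Gaussian. Related rescalings for
power nonlinearities are studied in \cite{CCH22}. Both works use the fluid (Madelung)
form of the equation and the pseudo-conformal structure, which are features of second
order dispersion. For the damped Euler equations, Carrillo, Choi and Tse \cite{CCT19}
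obtained convergence to equilibrium by adding to the energy the Wasserstein distance to
the equilibrium and its time derivative.

In this paper we treat all even orders at once, and we allow arbitrary lower order
dispersion. We consider the problem
\begin{subequations}\label{IVP}
\begin{align}
&\ii u_t=H(-\ii\partial_x)u+|u|^2u+\tfrac{\ii g}{2}u,\qquad x\in\R,\quad t>0,\label{eq}\\
&u(x,0)=u_0(x),
\end{align}
\end{subequations}
where $g>0$ and
\begin{equation}\label{H}
H(\xi)=\frac{\xi^m}{m}+\sum_{n=1}^{m-1}c_n\xi^n,\qquad m=2k\ge4,\quad c_n\in\R .
\end{equation}
Any positive leading coefficient can be reduced to $1/m$ by rescaling $x$. Set
\begin{equation}\label{const}
r:=\frac{m}{m-1},\qquad \beta:=\frac1{m-1},\qquad \alpha:=\frac{(m-1)g}{2m-1},\qquad
\ell:=\Big(\frac{(m-1)g}{2}\|u_0\|_{L^2}^2\Big)^{\frac{m-1}{2m-1}} .
\end{equation}
Our only assumption on the data is
\begin{equation}\label{data}
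u_0\in H^k(\R),\qquad |x|^{r/2}u_0\in L^2(\R),\qquad u_0\not\equiv0 .
\end{equation}
In particular, the data may be large and may consist of many pulses with any chirp. We
prove that, as $t\to\infty$,
\begin{equation}\label{result}
|u(x,t)|^2\approx\frac1m\Big((\ell\eul^{\alpha t})^r-|\alpha x|^r\Big)_+,\qquad
-\ii u_x\approx\operatorname{sgn}(x)\,|\alpha x|^{\beta}\,u .
\end{equation}
The first relation holds in $L^1$ and in $L^2$, the second one holds in $L^2$, and the
relative errors are bounded by explicit negative powers of $t$ (see
Theorem~\ref{thm:main}). For $m=4$ we have $r=\frac43$, $\beta=\frac13$ and
$\alpha=\frac37g$, so \eqref{result} is the pulse of \cite{R20}.

In self-similar variables, \eqref{eq} is a semiclassical equation with friction. It has a
Lyapunov functional of modulated energy type (cf.\ \cite{B00}), which we compute with the
help of a Husimi transform (cf.\ \cite{LP93}). The dissipation of this functional
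controls the chirp, but it does not control the intensity. The main difficulty is that
the intensity could keep oscillating or concentrating on small scales, and so produce an
additional pressure that supports a wrong profile.

To rule this out, we test the momentum balance against a monotone map that carries the
intensity toward the limit profile. The use of such a map, together with displacement
convexity \cite{M97}, follows \cite{CCT19}. However, the exact transport map cannot be
used here. Its slope is unbounded, whereas for $m\ge4$ there is no closed fluid system
and we know the momentum flux only up to an error in $L^1$. Our main step is to cap the
slope by means of the projection onto monotone functions of the mass variable. The capped
map still detects concentration, and the contraction property of the projection
\cite{NS09} controls its dependence on time.

The plan of the paper is the following.

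In Section \ref{sec:2}, we pass to self-similar variables and derive the balance laws.

In Section \ref{sec:3}, we introduce phase space densities and express the fluxes in
terms of them.

In Section \ref{sec:4}, we construct the Lyapunov functional (see
Proposition~\ref{prop:lyap}).

In Section \ref{sec:5}, we introduce the mass variable and the capped transport map, and
we obtain the estimate for the intensity (see Proposition~\ref{prop:Gamma}).

In Section \ref{sec:6}, we state and prove the convergence theorem.

\begin{notations*}
We write $(\cdot,\cdot)$ for the scalar product of $L^2(\R)$, $a_+:=\max(a,0)$, and
$\hat f(\xi):=\int\eul^{-\ii\xi x}f(x)\,\dd x$. Integrals without limits are taken over
the whole space. The letters $C$ and $c$, and the symbol $O(\cdot)$, stand for positive
constants that depend only on $H$, $g$, and an upper bound for
$\|u_0\|_{H^k}+\||x|^{r/2}u_0\|_{L^2}$. We often use the identities
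\[
\frac1m+\frac1r=1,\qquad r=1+\beta=m\beta,\qquad g=(1+r)\alpha .
\]
\end{notations*}

\section{Self-Similar Variables and Balance Laws}\label{sec:2}

\subsection{The Cauchy problem}

The following facts are standard.

\begin{proposition}\label{prop:wp}
For $u_0\in H^k$, problem \eqref{IVP} has a unique solution $u\in C([0,\infty);H^k)$. It
depends continuously on $u_0$ on bounded time intervals, and
$\|u(t)\|_{L^2}^2=\eul^{gt}\|u_0\|_{L^2}^2$. If $u_0$ is a Schwartz function, then $u$ is
a smooth function of $t$ with values in the Schwartz space.
\end{proposition}

\begin{proof}
The group $\eul^{-\ii tH(-\ii\partial_x)}$ is unitary on every $H^n$, and
$\||u|^2u\|_{H^n}\le C_n\|u\|_{L^\infty}^2\|u\|_{H^n}$. Since $H^k$ is an algebra
contained in $L^\infty$, the contraction principle gives local well-posedness in $H^k$
and persistence of higher regularity. For a smooth solution, $v:=\eul^{-gt/2}u$ has
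constant $L^2$ norm, and
\begin{equation}\label{phys-energy}
\frac{\dd}{\dd t}\Big((H(-\ii\partial_x)v,v)+\frac{\eul^{gt}}2\int|v|^4\dd x\Big)
=\frac{g\,\eul^{gt}}2\int|v|^4\dd x .
\end{equation}
Since $H(\xi)\ge c\xi^m-C$, Gronwall's lemma bounds the $H^k$ norm on bounded time
intervals. By approximation, all $H^k$ solutions are global. Finally, the commutator of
$x^j$ with $H(-\ii\partial_x)$ contains only powers $x^l$ with $l<j$. Hence, for Schwartz
data, the bounds for $x^ju$ in every $H^n$ follow by induction on $j$.
\end{proof}

From now on, until the last step of the proof of Theorem~\ref{thm:main}, $u_0$ is a
nonzero Schwartz function. This justifies the differentiations and integrations by parts
below.

\subsection{Self-similar variables}

Introduce $s$, $z$ and $w$ by
\begin{equation}\label{ss}
s=\alpha t,\qquad z=\alpha x\,\eul^{-\alpha t},\qquad u(x,t)=\eul^{rs/2}w(z,s),
\end{equation}
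and set
\[
\varepsilon=\varepsilon(s):=\alpha\eul^{-rs},\qquad P:=-\ii\varepsilon\partial_z,\qquad
\rho:=|w|^2 .
\]
Then $-\ii\partial_x=\eul^{\beta s}P$, and \eqref{eq} becomes
\begin{equation}\label{w-eq}
\ii\varepsilon w_s=h(P,s)w+\rho w-\tfrac12(zP+Pz)w,
\end{equation}
where
\begin{equation}\label{h}
h(p,s):=\eul^{-rs}H(\eul^{\beta s}p)=\sum_{n=1}^mh_n(s)p^n,\qquad
h_m=\frac1m,\qquad h_n=O(\eul^{-\beta s})\ \text{ for }n<m .
\end{equation}
The mass $M:=\int\rho\,\dd z=\alpha\|u_0\|_{L^2}^2$ does not depend on $s$.

Define
\begin{equation}\label{profile}
q(z):=\operatorname{sgn}(z)|z|^\beta,\qquad W(z):=\frac{|z|^r}m,\qquad
\rho_*(z):=\frac1m\big(\ell^r-|z|^r\big)_+ .
\end{equation}
Thus $q^{m-1}=z$, $q^m=|z|^r$ and $W'=\beta q$, and $q$ is globally H\"older continuous
with exponent $\beta$. By the choice of $\ell$,
$\int\rho_*\dd z=2\ell^{r+1}/(2m-1)=M$. We will use the functional
\[
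G:=\int\big(\tfrac12\rho^2+W\rho\big)\dd z
\]
and its value $G_*$ at $\rho=\rho_*$. Since
$\rho_*+W=\frac1m\ell^r+\frac1m(|z|^r-\ell^r)_+$ and the two densities have the same
mass,
\begin{equation}\label{G}
G-G_*=\frac12\|\rho-\rho_*\|_{L^2}^2+\frac1m\int\big(|z|^r-\ell^r\big)_+\rho\,\dd z .
\end{equation}

\subsection{Balance laws}

Let $Q_{j,l}:=\Re\big(\overline{P^jw}\,P^lw\big)$, so that $\rho=Q_{0,0}$. Introduce the
momentum density and the fluxes
\[
J:=Q_{0,1},\qquad \Phi:=\sum_{n=1}^mh_n\sum_{j=0}^{n-1}Q_{j,n-1-j},\qquad
\Pi:=\sum_{n=1}^mh_n\sum_{j=0}^{n-1}Q_{j,n-j},
\]
and the integral quantities
\[
K:=\|P^kw\|_{L^2}^2,\qquad U:=\frac12\int\rho^2\dd z,\qquad
E:=(h(P,s)w,w)+U,\qquad A:=\int zJ\,\dd z .
\]

\begin{proposition}\label{prop:laws}
We have
\begin{subequations}\label{laws}
\begin{align}
&\rho_s+(\Phi-z\rho)_z=0,\label{mass}\\
&J_s+\big(\Pi+\tfrac12\rho^2-zJ\big)_z=-\beta J,\label{mom}\\
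&E'=-r(h(P,s)w,w)+U,\label{energy}\\
&A'=(Ph_p(P,s)w,w)+U-rA .\label{virial}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
For a real function $f(z)$ put $f^\sharp:=\frac12(fP+Pf)$, so that
$(f^\sharp w,w)=\int fJ\,\dd z$. For two operators write
$\{X,X'\}:=\frac{\ii}{\varepsilon}(XX'-X'X)$. By \eqref{w-eq},
\[
\frac{\dd}{\dd s}(Xw,w)=\big((X_s+\{h(P,s)+\rho-z^\sharp,X\})w,w\big).
\]
We apply this to $X=f$ and $X=f^\sharp$ with $f\in C_c^\infty$, and we use
\begin{gather*}
\{P^n,X\}=\sum_{j=0}^{n-1}P^j\{P,X\}P^{n-1-j},\qquad \{P,f\}=f',\qquad
\{P,f^\sharp\}=(f')^\sharp,\\
\{z^\sharp,f\}=zf',\qquad \{z^\sharp,f^\sharp\}=(zf'-f)^\sharp,\qquad
\{\rho,f^\sharp\}=-f\rho_z,\qquad \partial_sf^\sharp=-rf^\sharp .
\end{gather*}
The results are the weak forms of \eqref{mass} and \eqref{mom}. In the variables
\eqref{ss}, identity \eqref{phys-energy} reads $(\eul^{rs}E)'=(1+r)\eul^{rs}U$, which is
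\eqref{energy}. Multiplying \eqref{mom} by $z$ and integrating, we get \eqref{virial}.
\end{proof}

\section{Phase Space Densities}\label{sec:3}

\subsection{Local averages}

Let
\[
\chi_\delta(z):=\frac1{2\delta}\operatorname{sech}^2\frac z\delta,\qquad
f^\delta:=\chi_\delta*f .
\]
The kernel $\chi_\delta$ is even and positive, it has integral $1$, and
$|\chi_\delta'|\le\frac2\delta\chi_\delta$. The width $\delta$ will depend on $s$. By a
\emph{window} we mean a function $\delta(s)=\mathrm{const}\cdot\eul^{-\lambda s}$ with
$\lambda\in\{r/2,r\}$, considered on an interval of $s$ where
\[
0<\delta\le1+\alpha,\qquad \kappa:=\varepsilon/\delta\le1+\alpha .
\]
None of the constants below depends on the window.

Given a window, localize $w$ near a point $z$ by setting
$w^z(\zeta):=\chi_\delta(z-\zeta)^{1/2}w(\zeta)$; the operator $P$ acts on $w^z$ in the
variable $\zeta$. Define a positive measure on $\R^2$ by
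\[
\dd\mu^\delta:=\frac1{2\pi\varepsilon}\big|\widehat{w^z}(p/\varepsilon)\big|^2\,\dd z\,\dd p .
\]
Its $z$-marginal is $\rho^\delta(z)\,\dd z$, where $\rho^\delta(z)=\|w^z\|_{L^2}^2>0$.
For a function $f(z,p)$, let $\av f(z)$ be its conditional mean at the point $z$:
\[
\rho^\delta(z)\av f(z)=(f(z,P)w^z,w^z).
\]
We write $\|f\|_\gamma$ for the norm in $L^\gamma(\mu^\delta)$. If $f$ depends only on
$z$, this is the norm in $L^\gamma(\rho^\delta\dd z)$. By Jensen's inequality,
$\|\av f\|_\gamma\le\|f\|_\gamma$. Finally, set $N:=1+\av{p^m}^{1/m}$.

\begin{proposition}\label{prop:symbol}
For every window the following statements hold.
\begin{enumerate}[(i)]
\item $J^\delta=\rho^\delta\av p$, and $A=\int zp\,\dd\mu^\delta$.
\item If $1\le j+l\le m$, then
$\big|Q_{j,l}^\delta-\rho^\delta\av{p^{j+l}}\big|\le C\kappa\rho^\delta N^{j+l-1}$.
\item $\|N\|_m^m\le C(1+K)$ and $\big|K-\|p\|_m^m\big|\le C\kappa(1+K)^{1/r}$.
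\item If $f(p)$ is bounded and $|f'|\le1$, then
$\big|\int f\,\dd\mu^\delta-(f(P)w,w)\big|\le C\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau(\zeta):=\tanh((z-\zeta)/\delta)$. Differentiation gives
\begin{equation}\label{conj}
\chi_\delta(z-\cdot)^{1/2}P^lw=(P+\ii\kappa\tau)^lw^z,
\end{equation}
and therefore
\[
Q^\delta_{j,l}(z)=\Re\big((P-\ii\kappa\tau)^j(P+\ii\kappa\tau)^lw^z,w^z\big).
\]
For $(j,l)=(0,1)$ this is the first formula in (i). The second one follows because
$\chi_\delta$ is even.

The commutator of $P$ with a polynomial in $\tau$ equals $\kappa$ times a polynomial in
$\tau$. Hence $(P-\ii\kappa\tau)^j(P+\ii\kappa\tau)^l-P^{j+l}$ is a finite sum of terms
$\kappa^nP^{j'}f(\tau)P^{l'}$, where $f$ is a polynomial, $n\ge1$, $j'+l'\le j+l-1$, and
$j',l'\le k$. Since $|\tau|\le1$ and
$\|P^{j'}w^z\|_{L^2}\le(\rho^\delta)^{1/2}N^{j'}$ for $j'\le k$, we obtain (ii).

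Integrating (ii) with $j=l=k$ and applying H\"older's inequality, we get
\[
\big|K-\|p\|_m^m\big|\le C\kappa\|N\|_m^{m-1}.
\]
Moreover, $\|N\|_m^m\le C(1+\|p\|_m^m)$. Now (iii) follows from Young's inequality.

By Plancherel's theorem in the variable $z$,
\[
\int\big|\widehat{w^z}(\xi)\big|^2\dd z
=\frac1{2\pi}\int\big|\widehat{\chi_\delta^{1/2}}(\xi')\big|^2\,|\hat w(\xi-\xi')|^2\dd\xi' .
\]
Thus the $p$-marginal of $\mu^\delta$ is the convolution of
$(2\pi\varepsilon)^{-1}|\hat w(p/\varepsilon)|^2$ with a probability density whose first
absolute moment is $O(\varepsilon/\delta)$. This proves (iv).
\end{proof}

\subsection{The smoothed balance laws}

Define the velocity $V$ and the flux $\Xi$ by
\begin{align*}
\rho^\delta V&:=\Phi^\delta-z\rho^\delta+(1-\lambda)(z\chi_\delta)*\rho,\\
\Xi&:=\Pi^\delta-zJ^\delta+(1-\lambda)(z\chi_\delta)*J .
\end{align*}

\begin{proposition}\label{prop:smooth}
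For every window,
\begin{subequations}
\begin{align}
&\rho^\delta_s+(\rho^\delta V)_z=0,\label{smass}\\
&J^\delta_s+\big(\Xi+\tfrac12(\rho^2)^\delta\big)_z=-\beta J^\delta,\label{smom}
\end{align}
\end{subequations}
and
\begin{subequations}
\begin{align}
\big\|V-\av{p^{m-1}-z}\big\|_r&\le C(\kappa+\delta+\eul^{-\beta s})(1+K)^{1/r},\label{Verr}\\
\big\|\Xi-\rho^\delta\av{p(p^{m-1}-z)}\big\|_{L^1}&\le C(\kappa+\delta+\eul^{-\beta s})(1+K).\label{Xierr}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Convolve \eqref{mass} and \eqref{mom} with $\chi_\delta$, and use
\[
\partial_s\chi_\delta=\lambda(z\chi_\delta)_z,\qquad
(zf)^\delta=zf^\delta-(z\chi_\delta)*f .
\]
This gives \eqref{smass} and \eqref{smom}. By \eqref{h} and
Proposition~\ref{prop:symbol}(ii),
\begin{align*}
\big|\Phi^\delta-\rho^\delta\av{p^{m-1}}\big|&\le C(\kappa+\eul^{-\beta s})\rho^\delta N^{m-1},\\
\big|\Pi^\delta-\rho^\delta\av{p^m}\big|&\le C(\kappa+\eul^{-\beta s})\rho^\delta N^{m}.
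\end{align*}
We have $\|N^{m-1}\|_r=\|N\|_m^{m-1}$. Jensen's inequality gives
\[
\int\Big|\frac{(z\chi_\delta)*\rho}{\rho^\delta}\Big|^r\rho^\delta\dd z
\le\int(|z|^r\chi_\delta)*\rho\,\dd z\le C\delta^r .
\]
Also, $\|(z\chi_\delta)*J\|_{L^1}\le C\delta\|J\|_{L^1}\le C\delta(1+K)$. Together with
parts (i) and (iii) of Proposition~\ref{prop:symbol}, these bounds imply \eqref{Verr} and
\eqref{Xierr}.
\end{proof}

\section{The Lyapunov Functional}\label{sec:4}

\subsection{Monotonicity}

The distance of a point $(z,p)$ from the curve $p=q(z)$ will be measured by
\[
b:=\frac{p^m}m-zp+\frac{|z|^r}r=\int_q^p(a^{m-1}-q^{m-1})\,\dd a,\qquad
\tilde b:=(p-q)(p^{m-1}-z).
\]
Since $m$ is even, the function $a^{m-1}$ is increasing and
$|a^{m-1}-q^{m-1}|\ge2^{2-m}|a-q|^{m-1}$. Hence
\begin{equation}\label{b}
c|p-q|^m\le b\le\tilde b .
\end{equation}

Consider the window $\delta_0:=\varepsilon^{1/2}$, which is defined for all $s\ge0$. For
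this window $\kappa=\delta_0=O(\eul^{-\beta s})$, because $r/2\ge\beta$. Set
\begin{equation}\label{F}
F:=E-A+\int|z|^r\rho^{\delta_0}\dd z,\qquad
B:=\int b\,\dd\mu^{\delta_0},\qquad D:=\int\tilde b\,\dd\mu^{\delta_0}.
\end{equation}
By \eqref{b}, we have $0\le B\le D$.

\begin{proposition}\label{prop:lyap}
For all $s\ge0$,
\begin{subequations}
\begin{align}
&K+U+\int|z|^r\rho\,\dd z\le C,\label{apriori}\\
&F=B+G+O(\eul^{-\beta s}),\label{Fsplit}\\
&F'=-rD+O(\eul^{-\beta s}).\label{Fder}
\end{align}
\end{subequations}
Moreover,
\begin{equation}\label{Dint}
\int_0^\infty D\,\dd s\le C .
\end{equation}
\end{proposition}

\begin{proof}
In this proof the window is $\delta_0$. Let
$\mathcal N:=1+K+U+\int|z|^r\rho^{\delta_0}\dd z$. For $n<m$, H\"older's inequality gives
$|(P^nw,w)|\le C(1+K)^{1/r}$. Hence, by \eqref{h} and Proposition~\ref{prop:symbol},
\begin{equation}\label{F1}
F=\int(b+W)\,\dd\mu^{\delta_0}+U+O\big(\eul^{-\beta s}\mathcal N^{1/r}\big).
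\end{equation}
By \eqref{b}, we have $b+W\ge c(p^m+|z|^r)$. Since $r>1$, it follows from \eqref{F1} and
Proposition~\ref{prop:symbol}(iii) that
\begin{equation}\label{coerc}
c\,\mathcal N-C\le F\le C\mathcal N .
\end{equation}

Now differentiate $F$ using \eqref{energy}, \eqref{virial} and \eqref{smass}. The terms
containing $U$ cancel, and we get
\[
F'=-\big((rh+Ph_p)w,w\big)+rA+r\int qV\rho^{\delta_0}\dd z .
\]
The leading term of the polynomial $rh+ph_p$ is $(\frac rm+1)p^m=rp^m$. Furthermore,
$\|q\|_m^m=\int|z|^r\rho^{\delta_0}\dd z\le\mathcal N$. Thus
Proposition~\ref{prop:symbol} and \eqref{Verr} yield
\[
F'=-r\int\big(p^m-zp-q(p^{m-1}-z)\big)\dd\mu^{\delta_0}+O(\eul^{-\beta s}\mathcal N)
=-rD+O(\eul^{-\beta s}\mathcal N).
\]
We have $D\ge0$ and $\mathcal N(0)\le C$. So \eqref{coerc} and Gronwall's lemma give
$\mathcal N\le C$ for all $s\ge0$. This proves \eqref{Fder}. It also proves
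\eqref{apriori}, because $\int|z|^r\rho\,\dd z\le\int|z|^r\rho^{\delta_0}\dd z$ by
Jensen's inequality. Integrating \eqref{Fder}, we obtain \eqref{Dint}.

Finally, $\big||z+\zeta|^r-|z|^r\big|\le C|\zeta|(|z|^\beta+|\zeta|^\beta)$. Hence, for
every window,
\begin{equation}\label{moment}
\int|z|^r\rho^\delta\dd z=\int|z|^r\rho\,\dd z+O(\delta).
\end{equation}
Now \eqref{Fsplit} follows from \eqref{F1}.
\end{proof}

\subsection{Quantities controlled by the dissipation}

Introduce the chirp error
\[
\Delta:=\|(P-q)w\|_{L^2},
\]
and, for a given window, the quantity
\begin{equation}\label{eta}
\eta:=\big(D+\kappa+\delta^\beta+\eul^{-\beta s/2}\big)^{1/m}.
\end{equation}
Here $D$ is always the one defined in \eqref{F}, with the window $\delta_0$.

\begin{proposition}\label{prop:diss}
We have
\begin{equation}\label{Delta}
\Delta\le C\big(B^{1/m}+\eul^{-\beta s/2}\big).
\end{equation}
For every window, $\|p\|_m+\|q\|_m+\|z\|_r\le C$ and
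\begin{equation}\label{small}
\|p-q\|_m+\|V\|_r+\|\Xi\|_{L^1}\le C\eta .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{conj},
\[
\chi_\delta(z-\zeta)^{1/2}\big((P-q)w\big)(\zeta)
=(P-q(z))w^z+\ii\kappa\tau w^z+(q(z)-q(\zeta))w^z .
\]
Taking the norm in $L^2(\dd z\,\dd\zeta)$, we get
$\Delta\le\|p-q\|_2+C(\kappa+\delta^\beta)$. For $\delta=\delta_0$, this and \eqref{b}
give \eqref{Delta}.

Now take any window. The bounds for $p$, $q$ and $z$ follow from \eqref{apriori},
\eqref{moment} and Proposition~\ref{prop:symbol}(iii). We have
$\tilde b=p^m-zp-qp^{m-1}+|z|^r$. By Proposition~\ref{prop:symbol}(ii) and H\"older's
inequality,
\[
\int qp^{m-1}\dd\mu^\delta=\int q^\delta Q_{k-1,k}\,\dd z+O(\kappa).
\]
Here $|q^\delta-q|\le C\delta^\beta$ and $\|Q_{k-1,k}\|_{L^1}\le C$. Treating the other
three terms by Proposition~\ref{prop:symbol} and \eqref{moment}, we find
\[
\int\tilde b\,\dd\mu^\delta
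=K-A-\int qQ_{k-1,k}\,\dd z+\int|z|^r\rho\,\dd z+O(\kappa+\delta^\beta).
\]
The main term does not depend on the window. Comparing with the same formula for
$\delta_0$, we obtain $\int\tilde b\,\dd\mu^\delta\le C\eta^m$. Hence
$\|p-q\|_m\le C\eta$ by \eqref{b}.

Next, $|p^{m-1}-z|\le C|p-q|(|p|+|q|)^{m-2}$ and $\frac1r=\frac1m+\frac{m-2}m$. So
\[
\|p^{m-1}-z\|_r\le C\eta,\qquad \|p(p^{m-1}-z)\|_1\le C\eta .
\]
The bounds for $V$ and $\Xi$ now follow from \eqref{Verr} and \eqref{Xierr}.
\end{proof}

\section{The Mass Variable and the Capped Transport Map}\label{sec:5}

The dissipation $D$ does not control the term $G$ in \eqref{Fsplit}. The aim of this
section is to control $G-G_*$ on average in $s$. Throughout the section, a window is
fixed.

\subsection{The change of variable}

Introduce the mass variable
\begin{equation}\label{y}
y(z,s):=\int_{-\infty}^z\rho^\delta(\zeta,s)\,\dd\zeta .
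\end{equation}
By \eqref{smass}, we have $y_z=\rho^\delta>0$ and $y_s=-\rho^\delta V$. Hence the inverse
function $Z(y,s)$, $0<y<M$, is smooth and increasing in $y$, and $Z_s=V(Z,s)$. It belongs
to $L^2(0,M)$, since $\int z^2\rho^\delta\dd z<\infty$. By Minkowski's inequality and
\eqref{small},
\begin{equation}\label{Zlip}
\|Z(\cdot,s_2)-Z(\cdot,s_1)\|_{L^r(0,M)}\le C\int_{s_1}^{s_2}\eta\,\dd s,\qquad s_1<s_2 .
\end{equation}
Similarly, let $Z_*:(0,M)\to(-\ell,\ell)$ be the inverse of
$z\mapsto\int_{-\ell}^z\rho_*\dd\zeta$. It is of class $C^1$, and
$Z_*'=1/\rho_*(Z_*)$. The exact transport map from $\rho^\delta$ to $\rho_*$ is
$Z_*(y(z,s))$. We now modify it so that its slope is at most $4$.

Let $\proj$ be the orthogonal projection of $L^2(0,M)$ onto the convex cone of
nondecreasing functions. We use two known facts \cite[Section 3]{NS09}:
\begin{enumerate}[(a)]
\item $\proj f$ is the derivative of the greatest convex minorant of the function
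$y\mapsto\int_0^yf$ on $[0,M]$;
\item $\|\proj f_1-\proj f_2\|_{L^\gamma}\le\|f_1-f_2\|_{L^\gamma}$ for all
$f_1,f_2\in L^2(0,M)$ and $1\le\gamma\le\infty$.
\end{enumerate}
Define
\begin{equation}\label{T}
Y:=4Z-\proj(4Z-Z_*),\qquad T(z,s):=Y(y(z,s),s).
\end{equation}

\begin{proposition}\label{prop:T}
The map $T$ has the following properties.
\begin{enumerate}[(i)]
\item $|T|\le\ell$, and $\int W(T)\rho^\delta\dd z\le\int W\rho_*\dd z$.
\item For each $s$, the map $T$ is Lipschitz in $z$, and $0\le T_z\le4$. For almost
every $z$ such that $T_z<4$, we have
\begin{equation}\label{contact}
\rho^\delta=T_z\,\rho_*(Z_*(y)),\qquad y=y(z,s).
\end{equation}
\item For $s_1<s_2$,
\[
\Big(\int|T(z,s_2)-T(z,s_1)|^r\rho^\delta(z,s_2)\,\dd z\Big)^{1/r}
\le C\int_{s_1}^{s_2}\eta\,\dd s .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Since $Z$ is increasing, $Y=\proj(4Z)-\proj(4Z-Z_*)$. By (b), we have
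$\|Y\|_{L^\gamma}\le\|Z_*\|_{L^\gamma}$. The cases $\gamma=\infty$ and $\gamma=r$ give
(i).

To prove (ii), fix $s$ and put $f:=4Z-Z_*$. Let $\mathcal O\subset(0,M)$ be the open set
on which $\int_0^yf$ lies strictly above its greatest convex minorant. The minorant is
affine on each component of $\mathcal O$. At a point of $(0,M)\setminus\mathcal O$ it
touches a differentiable function from below, so it is differentiable there and its
derivative equals $f$. Thus, by (a), the function $\proj f$ is continuous on $(0,M)$, it
is constant on each component of $\mathcal O$, and it equals $f$ outside $\mathcal O$.

Let $y_1<y_2$. If $[y_1,y_2]\subset\mathcal O$, then $\proj f(y_2)=\proj f(y_1)$.
Otherwise, let $y_1'\le y_2'$ be the first and the last point of
$[y_1,y_2]\setminus\mathcal O$. Since $Z$ and $Z_*$ are increasing,
\[
0\le\proj f(y_2)-\proj f(y_1)=f(y_2')-f(y_1')\le4\big(Z(y_2)-Z(y_1)\big).
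\]
Hence $T=4z-(\proj f)(y(z))$ is nondecreasing and $4$-Lipschitz. Where
$y(z)\in\mathcal O$, we have $T_z=4$. On the remaining set $T=Z_*(y(z))$, so the
derivatives of these two functions agree almost everywhere on that set. This is
\eqref{contact}.

To prove (iii), substitute $z=Z(y,s_2)$. Since $T(Z(y,s),s)=Y(y,s)$, part (ii) gives
\[
|T(z,s_2)-T(z,s_1)|\le|Y(y,s_2)-Y(y,s_1)|+4|Z(y,s_2)-Z(y,s_1)| .
\]
By (b), the norm of the right-hand side in $L^r(0,M)$ is at most
$12\|Z(\cdot,s_2)-Z(\cdot,s_1)\|_{L^r}$. It remains to apply \eqref{Zlip}.
\end{proof}

\subsection{The pressure inequality}

Set $\Theta:=(T_z)^\delta$, so that $0\le\Theta\le4$. The next estimate concerns the
intensity $\rho$ itself, and not its average $\rho^\delta$. No bound for $\rho$ in
$L^\infty$ is needed, because large values of $\rho^\delta$ contribute with a favorable
sign.

\begin{proposition}\label{prop:pressure}
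We have
\begin{equation}\label{pressure}
\frac12\int(\Theta-1)\rho^2\dd z\ge\frac12\int\rho^2\dd z-\frac12\int\rho_*^2\dd z
-C\Big(\frac\Delta\kappa+\frac{\Delta^2}{\kappa^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
The inequality is equivalent to
\begin{equation}\label{pressure2}
\int\big(1-\tfrac12\Theta\big)\rho^2\dd z\le\frac12\int\rho_*^2\dd z
+C\Big(\frac\Delta\kappa+\frac{\Delta^2}{\kappa^2}\Big).
\end{equation}
Let $R:=4\eul^2\rho_*(0)$ and $\Omega:=\{z:\rho^\delta(z)\le R\}$.

\textbf{Step 1.} The complement of $\Omega$ gives a nonpositive contribution. Indeed, let
$z\notin\Omega$. Since $|(\log\rho^\delta)_z|\le2/\delta$, we have
$\rho^\delta>4\rho_*(0)=4\max\rho_*$ on $[z-\delta,z+\delta]$. By \eqref{contact},
$T_z=4$ almost everywhere on this interval. As $T_z\ge0$ elsewhere,
$\Theta(z)\ge4\tanh1>2$.

\textbf{Step 2.} On $\Omega$ we may replace $\rho$ by $\rho^\delta$. For $a\ge0$ we have
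$\int_a^\infty\chi_\delta=\frac12(1-\tanh(a/\delta))\le\delta\chi_\delta(a)$. Therefore,
for every bounded Lipschitz function $f$,
\begin{equation}\label{poincare}
|f-f^\delta|\le\delta\,\chi_\delta*|f_z| .
\end{equation}
Furthermore, $\varepsilon\rho_z=-2\Im\big(\bar w(P-q)w\big)$, so that
\[
\delta|\rho_z|\le\frac2\kappa|w|\,|(P-q)w|,\qquad
\delta\|\rho_z\|_{L^1}\le\frac{C\Delta}\kappa .
\]
From \eqref{poincare} and the Cauchy--Schwarz inequality we obtain
\[
\|\rho-\rho^\delta\|_{L^1}\le\frac{C\Delta}\kappa,\qquad
(\rho-\rho^\delta)^2\le\frac4{\kappa^2}\,\rho^\delta\,\big(|(P-q)w|^2\big)^\delta .
\]
On $\Omega$ we have
$|\rho^2-(\rho^\delta)^2|\le2R|\rho-\rho^\delta|+(\rho-\rho^\delta)^2$. Hence
\[
\int_\Omega\big|\rho^2-(\rho^\delta)^2\big|\dd z
\le C\Big(\frac\Delta\kappa+\frac{\Delta^2}{\kappa^2}\Big).
\]
Since $|1-\frac12\Theta|\le1$, it remains to estimate
$\int_\Omega(1-\frac12\Theta)(\rho^\delta)^2\dd z$.

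\textbf{Step 3.} Put $\sigma:=\min(\rho^\delta,R)^2$ and
$\omega:=(1-\frac12T_z)_+$. Then $0\le\omega\le1$ and
$1-\frac12\Theta\le\omega^\delta$. By \eqref{poincare},
$\|\sigma-\sigma^\delta\|_{L^1}\le2R\delta\|\rho_z\|_{L^1}$. Consequently,
\[
\int_\Omega\big(1-\tfrac12\Theta\big)(\rho^\delta)^2\dd z
\le\int\omega^\delta\sigma\,\dd z=\int\omega\,\sigma^\delta\dd z
\le\int\omega\,(\rho^\delta)^2\dd z+\frac{C\Delta}\kappa .
\]
Where $\omega>0$ we have $T_z<2$, so \eqref{contact} applies and gives
\[
\omega\,(\rho^\delta)^2=T_z\big(1-\tfrac12T_z\big)\rho_*(Z_*(y))\,\rho^\delta
\le\tfrac12\rho_*(Z_*(y))\,\rho^\delta .
\]
The integral of the right-hand side over $\R$ equals
$\frac12\int_0^M\rho_*(Z_*(y))\,\dd y=\frac12\int\rho_*^2\dd z$. This proves
\eqref{pressure2}.
\end{proof}

\subsection{The momentum inequality}

Define
\[
\Gamma(s):=\int(T-z)J^\delta\dd z=\int(T-z)\,p\,\dd\mu^\delta .
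\]

\begin{proposition}\label{prop:Gamma}
We have $|\Gamma|\le C$. The function $\Gamma$ is locally Lipschitz, and for almost
every $s$
\begin{equation}\label{Gamma}
G-G_*\le\Gamma'+C\Big(\eta+\frac\Delta\kappa+\frac{\Delta^2}{\kappa^2}\Big).
\end{equation}
\end{proposition}

\begin{proof}
By Propositions \ref{prop:diss} and \ref{prop:T}(i), we have $\|T-z\|_r\le C$ and
$|\Gamma|\le\|T-z\|_r\|p\|_m\le C$. For $s_1<s_2$, write
\[
\Gamma(s_2)-\Gamma(s_1)=\int\big(T(s_1)-z\big)\big(J^\delta(s_2)-J^\delta(s_1)\big)\dd z
+\int\big(T(s_2)-T(s_1)\big)J^\delta(s_2)\,\dd z .
\]
Since $J^\delta=\rho^\delta\av p$, H\"older's inequality and
Proposition~\ref{prop:T}(iii) bound the absolute value of the second integral by
$C\int_{s_1}^{s_2}\eta\,\dd s$. In the first integral, $J^\delta$ is a smooth function of
$s$ with values in the Schwartz space. Thus $\Gamma$ is locally Lipschitz. Divide by
$s_2-s_1$, let $s_2\downarrow s_1$, insert \eqref{smom}, and integrate by parts. For
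almost every $s$ we get
\[
\Gamma'\ge\int(T_z-1)\big(\Xi+\tfrac12(\rho^2)^\delta\big)\dd z
-\beta\int(T-z)\,p\,\dd\mu^\delta-C\eta .
\]
We have $|T_z-1|\le3$. By \eqref{small}, at the cost of an error $O(\eta)$ we may drop
$\Xi$, and we may replace $p$ by $q$ in the last integral. Since $\beta q=W'$ and
$\chi_\delta$ is even,
\begin{equation}\label{Gamma2}
\Gamma'\ge\frac12\int(\Theta-1)\rho^2\dd z+\int W'(z)(z-T)\rho^\delta\dd z-C\eta .
\end{equation}
The function $W$ is convex, so $W'(z)(z-T)\ge W(z)-W(T)$ and $W^\delta\ge W$. By
Proposition~\ref{prop:T}(i), the second integral in \eqref{Gamma2} is therefore at least
$\int W\rho\,\dd z-\int W\rho_*\dd z$. Estimating the first integral by \eqref{pressure},
we arrive at \eqref{Gamma}.
\end{proof}

\section{Large Distance Behavior}\label{sec:6}

Recall the constants \eqref{const} and the functions \eqref{profile}. Let
\[
\nu_*(p):=\frac1r\,p^{m-2}\big(\ell^r-p^m\big)_+,\qquad \theta:=\frac1{m(m+1)} .
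\]
The measure $\nu_*(p)\,\dd p$ is the image of $\rho_*(z)\,\dd z$ under the map $p=q(z)$.

\begin{theorem}\label{thm:main}
Let $H$ be as in \eqref{H}, let $g>0$, and let $u_0$ satisfy \eqref{data}. Then the
solution $u$ of \eqref{IVP} has the following properties for all $t\ge0$.
\begin{enumerate}
\item Intensity. The function
$\rho=\eul^{-r\alpha t}\big|u(\alpha^{-1}\eul^{\alpha t}z,t)\big|^2$ of the variable $z$
satisfies
\[
\|\rho-\rho_*\|_{L^1}+\|\rho-\rho_*\|_{L^2}
+\Big(\int\big(|z|^r-\ell^r\big)_+\rho\,\dd z\Big)^{1/2}\le C(1+t)^{-\theta/2}.
\]
\item Chirp.
\[
\eul^{-(g/2+\alpha\beta)t}\,\big\|{-\ii}u_x-q(\alpha x)u\big\|_{L^2}\le C(1+t)^{-\theta/m}.
\]
\item Spectrum. For every function $f$ with $|f|\le1$ and $|f'|\le1$,
\[
\Big|\frac{\alpha\eul^{-gt}}{2\pi}\int f\big(\eul^{-\alpha\beta t}\xi\big)|\hat u(\xi,t)|^2\dd\xi
-\int f(p)\nu_*(p)\,\dd p\Big|\le C(1+t)^{-\theta/m}.
\]
\item Growth of the highest derivative.
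\[
\Big|\alpha\eul^{-(g+r\alpha)t}\|\partial_x^ku\|_{L^2}^2-\int|z|^r\rho_*\dd z\Big|
\le C(1+t)^{-\theta/m}.
\]
\end{enumerate}
The constant $C$ depends only on $H$, $g$, and an upper bound for
$\|u_0\|_{H^k}+\||x|^{r/2}u_0\|_{L^2}$.
\end{theorem}

\begin{proof}
The proof has four steps. In the first three, $u_0$ is a Schwartz function.
\begin{enumerate}[Step 1.]
\item Estimate the mean of $G-G_*$ over a long interval.
\item Use the monotonicity of $F$ to obtain an estimate at every time.
\item Deduce statements (1)--(4).
\item Pass to general data.
\end{enumerate}

\textbf{Step 1.} Let $S\ge1$, and on the interval $S\le s\le2S$ choose
\[
\kappa:=S^{-1/(m+1)},\qquad \delta:=\varepsilon/\kappa .
\]
There is $S_0\ge1$, depending only on $m$ and $g$, such that for $S\ge S_0$ we have
$\delta^\beta+\eul^{-\beta s/2}\le\kappa$ on this interval. In particular, $\delta$ is a
window, with $\lambda=r$. By \eqref{eta}, \eqref{Delta} and the inequality $B\le D$,
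\[
\eta\le C\big(D^{1/m}+\kappa^{1/m}\big),\qquad
\Delta\le C\big(D^{1/m}+\eul^{-\beta S/2}\big).
\]
By \eqref{Dint} and Jensen's inequality,
\[
\frac1S\int_S^{2S}D^{j/m}\dd s\le CS^{-j/m},\qquad j=1,\dots,m .
\]
We integrate \eqref{Gamma} over $[S,2S]$ and use $|\Gamma|\le C$. Since
$\kappa^{1/m}=\kappa^{-1}S^{-1/m}=S^{-\theta}$, we obtain
\begin{equation}\label{meanG}
\frac1S\int_S^{2S}(G-G_*)\,\dd s
\le C\Big(\frac1S+\kappa^{1/m}+\frac{S^{-1/m}}\kappa+\frac{S^{-2/m}}{\kappa^2}\Big)
\le CS^{-\theta}.
\end{equation}

\textbf{Step 2.} The mean of $B$ over $[S,2S]$ is at most $C/S$. Hence, by
\eqref{Fsplit} and \eqref{meanG}, the mean of $F-G_*$ over this interval is at most
$CS^{-\theta}$. By \eqref{Fder}, we have $F(2S)\le F(s)+C\eul^{-\beta S}$ for
$S\le s\le2S$. Therefore $F(2S)-G_*\le CS^{-\theta}$ for all $S\ge S_0$. Using
\eqref{Fsplit} once more, and the boundedness of $F$ for $s\le2S_0$, we conclude that
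\begin{equation}\label{final}
B+(G-G_*)\le C(1+s)^{-\theta},\qquad s\ge0 .
\end{equation}
Both terms on the left are nonnegative.

\textbf{Step 3.} The densities $\rho$ and $\rho_*$ have the same mass, and $\rho_*$
vanishes outside $[-\ell,\ell]$. So
\[
\|\rho-\rho_*\|_{L^1}=2\int(\rho_*-\rho)_+\dd z\le2(2\ell)^{1/2}\|\rho-\rho_*\|_{L^2}.
\]
Thus (1) follows from \eqref{G} and \eqref{final}.

By \eqref{ss}, the left-hand side of (2) equals $\alpha^{-1/2}\Delta$. Thus (2) follows
from \eqref{Delta} and \eqref{final}.

For the last two statements we use the window $\delta_0$, for which
$\|p-q\|_m\le CB^{1/m}$ by \eqref{b}. The first term in (3) equals $(f(P)w,w)$. By
Proposition~\ref{prop:symbol}(iv) and the H\"older continuity of $q$,
\begin{align*}
(f(P)w,w)&=\int f(q(z))\rho^{\delta_0}\dd z+O\big(B^{1/m}+\delta_0\big)\\
&=\int f(q(z))\rho_*\dd z+O\big(B^{1/m}+\delta_0^\beta+\|\rho-\rho_*\|_{L^1}\big).
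\end{align*}
This gives (3). The first term in (4) equals $K$. By Proposition~\ref{prop:symbol}(iii)
and \eqref{moment},
\[
K=\|q\|_m^m+O\big(B^{1/m}+\delta_0\big)=\int|z|^r\rho\,\dd z+O\big(B^{1/m}+\delta_0\big).
\]
Moreover,
\[
\Big|\int|z|^r(\rho-\rho_*)\,\dd z\Big|
\le\ell^r\|\rho-\rho_*\|_{L^1}+\int\big(|z|^r-\ell^r\big)_+\rho\,\dd z .
\]
Hence (4) follows from (1) and \eqref{final}.

\textbf{Step 4.} Let $u_0$ satisfy \eqref{data}. Choose nonzero Schwartz functions
$u_0^{(j)}$ that converge to $u_0$ in $H^k$ and in $L^2(|x|^r\dd x)$. The corresponding
solutions satisfy (1)--(4) with a constant independent of $j$, and the corresponding
values of $\ell$ converge to the one defined by $u_0$. By Proposition~\ref{prop:wp}, for
each fixed $t$ we have $u^{(j)}(t)\to u(t)$ in $H^k$, and hence also in $L^4$ and in
$C^1$. We can now pass to the limit in (1)--(4), using Fatou's lemma for the weighted
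integral in (1) and for the norm in (2).
\end{proof}

\begin{remark}
For $m=4$, in particular for \eqref{NLS4}, we have $\theta=\frac1{20}$ and
$\ell=(\frac32g\|u_0\|_{L^2}^2)^{3/7}$. The width of the limit pulse grows like
$\eul^{3gt/7}$, its peak intensity like $\eul^{4gt/7}$, and its bandwidth like
$\eul^{gt/7}$. The limit spectrum $\nu_*(p)=\frac34p^2(\ell^{4/3}-p^4)_+$ has two peaks
and vanishes at the carrier frequency.
\end{remark}

\section{Concluding remarks}

The limit in Theorem~\ref{thm:main} does not depend on the coefficients $c_n$. Thus a
positive quartic term, however small, determines the final shape of the pulse in the
presence of second and third order dispersion of any size and sign. In such a model the
parabolic pulse of \cite{F00} can appear only at intermediate distances.

We do not expect the exponent $\theta$ to be optimal. The algebraic rate comes from the
choice of $\kappa$, which balances the error in the fluxes against the error in
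Proposition~\ref{prop:pressure}; we have not proved an exponential rate. The theorem
also makes no claim about uniform convergence of the intensity, or about convergence of
the phase itself as opposed to the chirp. The moment condition in \eqref{data} is what
makes the functional $F$ finite, and we leave open whether it can be removed.

\end{document}
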